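\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\bF}{\mathbb F}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\sch}{\chi_{1/2}}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\Ind}{Ind}
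\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Qd}{Qd}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Smooth actions on spheres with cyclic isotropy]{Smooth Actions of $PGL_2(p)$ on Spheres\\ with Cyclic Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $S_5$ acts smoothly on the standard sphere $S^{11}$ with cyclic isotropy. Among smooth actions on spheres with rank 1 isotropy, this one has the least possible dimension and the smallest possible isotropy family. More generally, for every prime $p\geq 5$ the group $PGL_2(p)$ acts smoothly on a standard sphere with cyclic isotropy, and acts freely and smoothly on a product of two spheres.
\end{abstract}

\maketitle

\section{Introduction}

The spherical space form problem was solved in two stages. Swan \cite{swan2} constructed free actions of groups with periodic cohomology on finite complexes $X\simeq S^n$. Madsen, Thomas and Wall \cite{mtw} then obtained free smooth actions on spheres for those groups which satisfy Milnor's condition \cite{milnor}. This paper concerns the second stage for groups of rank 2. The \emph{rank} of a finite group is the maximal dimension of an elementary abelian subgroup, and an action has \emph{rank 1 isotropy} if no subgroup $C_\ell\times C_\ell$, with $\ell$ prime, has a fixed point.

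The first stage is complete. Hambleton, Pamuk and Yal\c c\i n \cite[Theorem A]{hpy} constructed a finite $S_5$-CW complex $X\simeq S^{47}$ whose isotropy groups are cyclic $2$-groups. Hambleton and Yal\c c\i n \cite{hy1} constructed homotopy representations with rank 1 isotropy for many more groups, including $PSL_2(p)$. In \cite{hy2} they proved that a rank 2 group acts with rank 1 isotropy on a finite complex $X\simeq S^n$ exactly when it does not $p'$-involve $\Qd(p)=(C_p\times C_p)\rtimes SL_2(p)$ for any odd prime $p$. Their recent survey \cite{hy3} presents these complexes as potential models for smooth non-linear actions. The first test case was posed in \cite[Remark 1.1]{hpy}.

\begin{question}
Is there a smooth action of $S_5$ on a sphere with rank 1 isotropy?
\end{question}

No linear action has this property. Our first result gives a positive answer, with optimal dimension and isotropy.

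\begin{thma}
For every $n\equiv 11 \pmod{24}$, the group $S_5$ acts smoothly on the standard sphere $S^n$ with cyclic isotropy. Conversely, if $S_5$ acts smoothly on a homotopy $n$-sphere with rank 1 isotropy, then $n\equiv 11$, $17$ or $23\pmod{24}$, and every cyclic subgroup has a fixed point.
\end{thma}

\begin{remark}
In particular, elements of order 6 must have fixed points. So the isotropy family of \cite{hpy}, and even the prime power isotropy of \cite{hy2}, cannot be realized by a smooth action of $S_5$ on a sphere.
\end{remark}

The construction uses the isomorphism $S_5\cong PGL_2(5)$, and it extends to all primes.

\begin{thmb}
Let $p\geq 5$ be a prime. Then $PGL_2(p)$ acts smoothly on a standard sphere so that every non-trivial isotropy group is cyclic of order $p-1$, $p$ or $p+1$.
\end{thmb}

By restriction, the simple groups $PSL_2(p)$ act smoothly on spheres with cyclic isotropy. For $p>7$ they have no linear action with rank 1 isotropy \cite{hy1}.

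\begin{corc}
For every prime $p\geq 5$, the group $PGL_2(p)$ acts freely and smoothly on a product of two standard spheres.
\end{corc}

Free actions on finite complexes of this homotopy type go back to Adem and Smith \cite{as}. Smooth actions of $PSL_2(5)$ and $PSL_2(7)$ follow from the work of Adem, Davis and \"Unl\"u \cite{adu}.

\begin{remark}
Theorem B does not extend to all the groups allowed by \cite{hy2}: see Proposition \ref{prop:no}. We do not determine the full list of rank 2 groups which act smoothly on a sphere with rank 1 isotropy. For $S_5$ we decide every dimension except $n=17$ and $n\equiv 47, 71, 95\pmod{96}$ (see Remark \ref{rem:dims}).
\end{remark}

The proof follows the plan of \cite{mtw}, applied to the complement of a prescribed singular set (Section \ref{sect:surgery}). Earlier constructions in the same spirit are those of Petrie \cite{petrie} and of Davis and tom Dieck \cite{dtd}. Subgroups of $PGL_2(p)$ of order prime to $p$ have linear models, obtained by lifting the adjoint representation. Induction theory therefore reduces the problem to the Borel subgroup $B=C_p\rtimes C_{p-1}$, which in general has no compatible linear model.

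We remove the obstructions for $B$ by varying the fixed set $Y$ of $C_p$. First there is an obstruction of Milnor's type, and a formula in Section \ref{sect:semi} shows that it vanishes when $Y$ has odd semicharacteristic. Suitable manifolds $Y$, with their normal bundles, are built in Section \ref{sect:core}. What remains is a linking form, which carries both the finiteness obstruction and the surgery obstruction. In Section \ref{sect:borel} we show that it can always be cancelled by equivariant plumbing along $Y$. The proofs are assembled in Sections \ref{sect:B} and \ref{sect:A}.

All manifolds and actions are smooth. Modules are finitely generated, and $S(V)$ and $D(V)$ denote the unit sphere and disk of a representation or vector bundle $V$.

\section{Surgery away from the singular set}\label{sect:surgery}

This section adapts standard surgery theory \cite{wall} to our situation. Let $G$ be a finite group and $\tau$ an orientable virtual real representation of $G$. Let $n=2r+1$ with $r\geq 3$, and put $\ep=(-1)^{r+1}$. Fix a finite free $(n+2)$-connected $G$-CW complex $E$.

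\begin{definition}
A \emph{$\tau$-manifold} for $H\leq G$ is a compact $H$-manifold $N$, with a stable isomorphism between the vector bundles over $E\times_H N$ defined by $TN$ and by $\tau$. Its \emph{singular set} $\Sigma$ consists of the points with non-trivial isotropy. We call $N$ \emph{admissible} if it is closed of dimension $n$, the isotropy group is locally constant on $\Sigma$, and $\dim\Sigma\leq r-2$. We write $N\sim N'$ if $N'$ is obtained from $N$ by \emph{free surgeries}, that is, by equivariant surgeries in $N\smallsetminus\Sigma$ over whose trace the $\tau$-structure extends.
\end{definition}

Let $\Omega_i(H)$ be the bordism group of closed free $\tau$-manifolds for $H$. It is a homotopy group of a Thom spectrum over $BH$, and is finite for $i>0$. Suppose that $N$ and $N'$ contain a common tubular neighbourhood of their singular sets, with the same $\tau$-structure. Gluing the two complements gives a class $[N'-N]\in\Omega_n(H)$. This class commutes with restriction, and if it vanishes then $N\sim N'$.

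Let $G_\ell$ be a Sylow $\ell$-subgroup. By the Atiyah--Hirzebruch spectral sequence, the product with $G/G_\ell$ is an automorphism of the Mackey functor $\Omega_i(-)_{(\ell)}$. Hence the \emph{stable element theorem} holds (see \cite{dress}): restriction identifies $\Omega_i(G)_{(\ell)}$ with the group of families $x_P\in \Omega_i(P)_{(\ell)}$, indexed by the $\ell$-subgroups $P$, which are compatible with restriction and conjugation.

\subsection{The obstructions}
Let $N$ be admissible for $H$. Write $N=A\cup U$, where $A$ is a closed tubular neighbourhood of $\Sigma$ and $U$ is the closure of its complement. The pair $(N,U)$ is $(r+2)$-connected. Surgery below the middle dimension on $U/H\to BH$ makes $N$ $(r-1)$-connected. Now attach finitely many free orbits of $(r+1)$-cells along $U$ to obtain an $r$-connected complex $N^+\supset N$, and put
$$Q(N)=H_{r+1}(N^+).$$
This is a $\bZ H$-lattice. By attaching two systems of cells at once, we see that it is well defined up to adding free modules.

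Suppose that $N\sim N'$, and that both are $(r-1)$-connected. The trace $Z$ can be made $r$-connected by free surgeries. By duality, its homology relative to either end is concentrated in degree $r+1$ and is stably free. After trivial surgeries, $Z$ therefore serves up to homotopy as both $N^+$ and $(N')^+$. So the stable class of $Q(N)$ is an invariant of $\sim$.

\begin{proposition}\label{prop:obs}
Let $N$ be admissible for $H$, with $Q(N)$ projective, and put $w(N)=[Q(N)]\in\widetilde K_0(\bZ H)$. If $w(N)=0$, there is a further invariant $\sigma(N)\in L^h_n(\bZ H)$. Both commute with restriction. Both vanish if and only if $N$ is equivalent to a homotopy sphere.
\end{proposition}

\begin{proof}
If $w(N)=0$, we may assume that $Q(N)$ is free and kill it by free $(r+2)$-cells. This gives a finite free complex $U'\supset U$ such that $A\cup U'\simeq S^n$. By the five lemma, $(U',\bd U)$ satisfies Poincar\'e duality. Since $U'$ is simply connected and $H$ is finite, $(U'/H,\bd U/H)$ is a finite Poincar\'e pair. The $\tau$-structure makes $U/H\to U'/H$ a degree one normal map, equal to the identity on the boundary. Let $\sigma(N)$ be its surgery obstruction.

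The space $U'$ is $(r+1)$-connected, and is built from $U$ with free cells of dimension $\leq r+2$. By obstruction theory it is unique up to $H$-homotopy equivalence relative to $U$. Building $U'$ from the trace $Z$ above shows that $\sigma$ is an invariant of $\sim$. For a homotopy sphere we may take $U'=U$, so $\sigma=0$. Conversely, if $\sigma(N)=0$, then free surgeries make $U\to U'$ a homotopy equivalence, and $N$ becomes a homotopy sphere. On restricting to a subgroup, some components of $A$ become free and are added to both $U$ and $U'$. This does not affect the surgery obstruction.
\end{proof}

\begin{corollary}\label{cor:ind}
Let $N$ be admissible for $G$. If $\Res_HN$ is equivalent to a homotopy sphere for every hyperelementary subgroup $H$, then so is $N$.
\end{corollary}

\begin{proof}
The lattice $Q(N)$ is projective over every Sylow subgroup, and hence over $G$. The groups $\widetilde K_0(\bZ G)$ and $L_n^h(\bZ G)$ are detected by restriction to hyperelementary subgroups, by the theorems of Swan \cite{swan1} and Dress \cite{dress}.
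\end{proof}

\subsection{Killing homology modulo primes}
An $\ep$-hermitian form is \emph{even} if it equals $\phi+\ep\phi^*$ for a sesquilinear form $\phi$. Over a group ring, we identify sesquilinear forms with invariant bilinear forms.

Let $N$ be admissible and $(r-1)$-connected. For any sufficiently large $s$, choose a link of $s$ free orbits of $r$-spheres which generate $H_r(N)$, framed compatibly with the $\tau$-structure. Let $Z$ be the trace of surgery on this link, and $N'$ its other end. Put $Q=H_{r+1}(Z)$, $F=H_{r+1}(Z,N)\cong(\bZ H)^s$ and $F^*=H_{r+1}(Z,N')$. The natural maps $f\colon Q\to F$ and $g\colon Q\to F^*$ have cokernels $H_r(N)$ and $H_r(N')$. As in \cite[Chap.~6]{wall}, the homology sequence of the link exterior and its boundary is a self-dual exact sequence
$$0\to Q\xrightarrow{(f,g)} F\oplus F^*\to Q^*\to 0.$$
The intersection form $\la gx,fy\ra$ on $Q$ has a quadratic refinement \cite[Theorem 5.2]{wall}, since all classes are represented by framed immersed spheres in the free part of $Z$.

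Let $\bZ H\to\Lambda$ be a surjection onto a finite semisimple ring with involution. Assume that $Q_{(\ell)}$ is projective for each prime $\ell$ dividing $|\Lambda|$. We use a bar for reduction to $\Lambda$, and put $F_1=\bar f(\bar Q)$. Thus
$$F_1\oplus \overline{H_r(N)}\cong \Lambda^s.$$
The next lemma is a form of the surgery semicharacteristic of Davis \cite{davis}.

\begin{lemma}\label{lem:kill}
If $F_1$ carries a non-singular even form, then $N\sim N'$, where $N'$ is $(r-1)$-connected and $\overline{H_r(N')}=0$.
\end{lemma}

\begin{proof}
The sequence above remains exact over $\Lambda$. Hence $\bar g$ maps $\ker\bar f$ isomorphically onto the annihilator of $F_1$, and the intersection form descends to an even form $\psi$ on $F_1$. It follows that $\bar g$ is onto if and only if $\psi$ is non-singular. For any even form $\theta$ on $F$, a regular homotopy of the link with intersections $\theta$ replaces $g$ by $g+\theta f$ (see \cite[Theorem 5.8 and Chap.~6]{wall}). This replaces $\psi$ by $\psi+\bar\theta|_{F_1}$. Every even form on $F_1$ extends to $\bar F$ and lifts to $F$, so we can make $\psi$ non-singular.
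\end{proof}

\subsection{Linking forms}
Fix an odd prime $p$. By a \emph{linking form} over $H$ we mean a finite cohomologically trivial $\bZ H$-module $K$, of order prime to $2p$, with a non-singular invariant $\ep$-symmetric pairing to $\bQ/\bZ$. An even form $\theta$ on a free $\bZ H$-module, with finite cokernel of order prime to $2p$, has a \emph{boundary} linking form $\bd\theta$ on $\coker\theta$. Let $\cW(H)$ be the monoid of linking forms under orthogonal sum, modulo the submonoid of boundaries.

\begin{proposition}\label{prop:link}
The monoid $\cW(H)$ is a torsion group. Suppose that $N$ is admissible and $(r-1)$-connected, and that $H_r(N)$ is a linking form $K$ in this sense. Then $N$ is equivalent to a homotopy sphere if and only if $[K]=0$ in $\cW(H)$.
\end{proposition}

\begin{proof}
A linking form has a projective resolution of length one, and hence a class in $\widetilde K_0(\bZ H)$. For $H_r(N)$ the resolution is $Q\to F$, and the class is $\pm w(N)$. A form whose class vanishes determines a formation, and this gives an additive map to $L^h_n(\bZ H)$. By the localization theorem \cite{pardon}, \cite[Chap.~3]{ranicki}, this map takes the linking form of a highly connected normal map to its surgery obstruction, and it vanishes exactly on the forms which are stably boundaries. Quadratic refinements add no information here, because $|K|$ is odd. Now use Proposition \ref{prop:obs}, and the finiteness of $\widetilde K_0(\bZ H)$ and $L_n^h(\bZ H)$ for $n$ odd \cite{swan1}, \cite{wall6}.
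\end{proof}

\section{Semicharacteristics of dihedral actions}\label{sect:semi}

For a closed odd-dimensional manifold $N$, oriented over a field $k$, let $\sch(N;k)\in\bZ/2$ be half of the total Betti number. We omit $k$ when $k=\bF_2$. Let $Z$ be a compact $k$-oriented manifold of dimension $2r+2$; in this section $r\geq0$ is arbitrary. Duality and the homology sequence of $(Z,\bd Z)$ give
\begin{equation}\label{eq:semi}
\sch(\bd Z;k)\equiv \chi(Z)+\operatorname{rank}\bigl(H_{r+1}(Z;k)\to H_{r+1}(Z,\bd Z;k)\bigr)\pmod 2.
\end{equation}
Suppose that $t$ is an involution of $Z$ with $\dim Z^t\leq r$. Every class $x\in H_{r+1}(Z;\bF_2)$ comes from $Z\smallsetminus Z^t$, where the involution is free, so $x\cdot tx=0$ (compare \cite[VII.7]{bredon}). Thus the form $x\cdot ty$ is alternating and has even rank. We obtain
\begin{equation}\label{eq:inv}
\sch(\bd Z)\equiv\chi(Z)\equiv\chi(Z^t)\pmod 2.
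\end{equation}

Let $D=C\rtimes\la t\ra$ be dihedral of order $2p$, with $p$ an odd prime. Fix a non-trivial character $\zeta\colon C\to\overline\bF_2^{\,\times}$. For a closed $D$-manifold $N$ of dimension $2r+1$, define
$$\chi_\zeta(N)=\sum_{i\leq r}\dim H_i(N;\overline\bF_2)_\zeta\in\bZ/2,$$
where the subscript denotes the $\zeta$-eigenspace. For free actions, the next formula is contained in the work of Lee \cite{lee} and Stong \cite{stong}, whose bordism method we follow. See Nakaoka \cite{nakaoka} for related results, including those of Montgomery and Yang.

\begin{theorem}\label{thm:semi}
If $N^D=\emptyset$ and $\dim N^t<r$, then $\chi_\zeta(N)+\sch(N)=\sch(N^C)$.
\end{theorem}

\begin{proof}
Put $\kappa=\chi_\zeta+\sch$. Let $Z$ be a compact $D$-manifold of dimension $2r+2$ with $\dim Z^t\leq r$. The involution exchanges the $\zeta$- and $\zeta^{-1}$-eigenspaces, which are paired by duality. So the proof of \eqref{eq:semi} applies to the $\zeta$-eigenspaces, and the rank is again even because $x\cdot ty$ is alternating. The Euler characteristic of the $\zeta$-eigenspaces is $(\chi(Z)-\chi(Z^C))/p$. Together with \eqref{eq:inv}, this gives $\kappa(\bd Z)\equiv\chi(Z^C)$.

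Since $p$ is odd, $\kappa$ vanishes on manifolds induced from $\la t\ra$. The map $B\la t\ra\to BD$ is a mod 2 homology isomorphism, so every free $D$-manifold is freely bordant, without orientations, to an induced one. Hence $\kappa$ vanishes on free $D$-manifolds.

Let $\nu$ be the normal bundle of $N^C$, and let $N_1$ be the real projective bundle of $\nu\oplus\bR$. Its singular set is a copy of $N^C$, with normal bundle $\nu$. The fibres are even-dimensional projective spaces. By the Leray--Hirsch theorem, $C$ acts trivially on $H_*(N_1;\bF_2)$ and $\kappa(N_1)=\sch(N^C)$. The singular set of
$$N_2=N\sqcup (D\times_{\la t\ra}N)\sqcup N_1$$
consists of two copies of the singular set of $N$, with isomorphic tubular neighbourhoods $A$. Attaching $A\times I$ to $N_2\times I$ gives a bordism $Z$ from $N_2$ to a free manifold, with $\dim Z^t\leq r$ and $Z^C\cong N^C\times I$. As $N^C$ is odd-dimensional, $\kappa(N_2)=0$. Therefore $\kappa(N)=\kappa(N_1)$.
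\end{proof}

\section{The fixed set of a Sylow $p$-subgroup}\label{sect:core}

From now on $p\geq 5$ is a prime and $q=p-1$. Let $B=C\rtimes T$, where $C$ has order $p$ and $T=\operatorname{Aut}(C)$, and let $t\in T$ be the involution. Let $W_\bZ$ be the kernel of the augmentation $\bZ[B/T]\to\bZ$, with its standard inner product, and put $W=W_\bZ\otimes\bR$. Let $W^\flat$ be the same $T$-representation with trivial action of $C$; it is the regular representation of $T$. Let $R=\bR\oplus\lambda$, where $\lambda$ is a faithful rotation representation of $T$ on $\bR^2$. For positive integers $l$ and $b$, put
\begin{equation}\label{eq:tau}
\tau=2lR+2b(W-W^\flat),\qquad n=6l-1,\qquad r=3l-1,\qquad j=3l-bq.
\end{equation}

\begin{definition}\label{def:core}
A \emph{core of type $(l,b)$} consists of a closed free $T$-manifold $Y$ of dimension $2j-1$, a $B$-vector bundle $\nu$ over $Y$ whose fibres are isomorphic to $2bW$ as $C$-representations, and a $\tau$-structure on $D(\nu)$, such that
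\begin{enumerate}
\item $Y$ is a mod $p$ homology sphere, and $3\leq \dim Y\leq r-2$;
\item $\sch(Y)=1$;
\item some multiple of $Y$, prime to $p$, bounds a free $T$-manifold over which $\nu$ and the $\tau$-structure extend.
\end{enumerate}
\end{definition}

We construct cores from free actions of a larger group. As a $C$-representation, $W$ is a sum of non-isomorphic planes $\bC_a$, for $a\in T/\la t\ra$. They are permuted by $T$, and $t$ acts on each by conjugation. The centralizer of $C$ in $O(W)$ is the torus $\bT=(S^1)^{q/2}$. Write $\hW$ for $W$ regarded as a representation of $(C\times\bT)\rtimes T$, and $\hW^\flat$ for the same representation of $\bT\rtimes T$ with trivial action of $C$. The torus acts trivially on $R$, $W$ and $W^\flat$. For $h\geq 0$, define an orientable virtual representation of $\bT\rtimes T$ by
$$\xi=2lR-2bW^\flat+h(\hW^\flat-W^\flat).$$

\begin{lemma}\label{lem:bundle}
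Let $\mu\subset\bT$ be a finite $T$-invariant $2$-group, and let $\Gamma=\mu\rtimes T$. Let $\widetilde Y$ be a closed free $\xi$-manifold for $\Gamma$, of dimension $2j-1$, whose bordism class has order prime to $p$. If $h=0$ or $2b\geq j$, then $Y=\widetilde Y/\mu$ has a bundle $\nu$ and a $\tau$-structure as in Definition \textup{\ref{def:core}}, satisfying \textup{(iii)}.
\end{lemma}

\begin{proof}
The space of $C$-linear isometric embeddings $hW\to(2b+h)W$ is a product of copies of $U(2b+h)/U(2b)$, and so is $4b$-connected. Hence the $B$-bundle $\widetilde Y\times_\mu h\hW$ embeds in $Y\times(2b+h)W$, and the embedding extends over a null-bordism of a multiple of $\widetilde Y$. Let $\nu$ be the orthogonal complement.

The stable tangent bundle of $D(\nu)$ is associated to the virtual representation $\xi+2bW-h(\hW-W)$ of $C\rtimes\Gamma$. This differs from $\tau$ by
$$h\bigl((\hW^\flat-\hW)-(W^\flat-W)\bigr),$$
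which restricts to zero on both $C$ and $\Gamma$. These subgroups have coprime indices. By the transfer in $KO$-theory, the difference is stably trivial over every finite skeleton of $B(C\rtimes\Gamma)$. A trivialization over a high skeleton gives the $\tau$-structure, both over $Y$ and over the null-bordism.
\end{proof}

\subsection{The case $p=5$}

\begin{proposition}\label{prop:five}
If $p=5$ and $l\equiv 2\pmod 4$, there is a core of type $(l,(3l-2)/4)$ with $Y=S^3$.
\end{proposition}

\begin{proof}
Here $j=2$. Take $\mu=1$, $h=0$ and $Y=S(2\lambda)$, so that (i) and (ii) hold. The generator of $H^1(C_4;\bF_2)$ has square zero, so $\xi=2(lR-bW^\flat)$ has $w_1=w_2=0$. Hence $\xi$ is stably trivial over the parallelizable $3$-manifold $Y/T$, and $Y$ is a $\xi$-manifold. The bordism group has no $5$-torsion, because $|T|=4$ and $\pi_3^s=\bZ/24$. Now apply Lemma \ref{lem:bundle}.
\end{proof}

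\subsection{The general case}
Let $P$ be the Sylow $2$-subgroup of $T$, of order $2^e$.

\begin{proposition}\label{prop:core}
Suppose that $j=1+2^ei\geq 5$ for an integer $i$, that $2b\geq j$, and that $j+bq=3l$. Then there is a core of type $(l,b)$.
\end{proposition}

These conditions can be met for every $p$, by taking both $j$ and $b$ divisible by $3$.

\begin{proof}
The dimension condition holds, since $bq\geq 2j\geq j+2$. Put $h=2i+1$, and let
$$\Pi=\prod_{a\in P/\la t\ra}\mathbf P(\bC_a^{\,h})$$
be the indicated product of complex projective spaces. It is a $P$-manifold of dimension $2j-2$, with torsion-free homology of odd total rank. Let $P$ act freely on $S^1$ by rotations, and put $X_0=S^1\times_P\Pi$.

\emph{Step 1: a $\xi$-structure on $X_0$.} Take the tautological line bundles $L_a$ for $a\in P/\la t\ra$, and the constant lines $\bC_a$ for all other $a$. They define a map $X_0\to B(\bT\rtimes T)$, under which $\hW^\flat$ pulls back to their sum. The associated $T$-covering is $Y_0=T\times_P(S^1\times\Pi)$. The Euler sequences of the factors give a $P$-isomorphism
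$$T\Pi\oplus\bR[P]\cong h\textstyle\bigoplus_a L_a.$$
Thus $TX_0$ is stably $h(\hW^\flat-W^\flat)+2i\,\bR[P]$. This differs from $\xi$ by twice a virtual bundle pulled back from the circle $S^1/P$. So $X_0$ defines a class in the bordism group of manifolds over $B(\bT\rtimes T)$ with stable tangent bundle $\xi$.

\emph{Step 2: reduction to a finite structure group.} This bordism group is finite, because the rational homology of $B(\bT\rtimes T)$ lies in even degrees. So an odd multiple of $[X_0]$ has $2$-power order. Let $\mu_\infty\subset\bT$ consist of the elements of $2$-power order. The map $B(\mu_\infty\rtimes T)\to B(\bT\rtimes T)$ is a mod 2 homology isomorphism, so the relative bordism groups are uniquely $2$-divisible. Our class therefore lifts to $B(\mu_\infty\rtimes T)$, and hence to $B\Gamma$ for some finite $\Gamma=\mu\rtimes T$. Represent the $2$-primary part of a lift by a free $\xi$-manifold $\widetilde Y$ for $\Gamma$, and put $Y=\widetilde Y/\mu$. As an oriented free $T$-manifold, $Y$ is bordant to an odd multiple of $Y_0$.

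\emph{Step 3: semicharacteristics.} Let $T^2$ and $P^2$ denote the subgroups of squares. By \eqref{eq:inv}, $\sch(Y)$ is an invariant of free bordism. By \eqref{eq:semi}, $\sch(Y/T^2;\bF_p)$ is an invariant of oriented free bordism: the intersection form is skew since $j$ is odd, and a double cover has even Euler characteristic. For $Y_0$, these invariants are
$$|T:P|\cdot\operatorname{rank}H_*(\Pi)\qquad\text{and}\qquad\operatorname{rank}H_*(\Pi)^{P^2}.$$
Both are odd, because the irreducible real representations of $P$ which are non-trivial on $P^2$ have dimension two. In particular (ii) holds.

\emph{Step 4: surgery.} We may assume that $\widetilde Y$ is $(j-2)$-connected. We apply Lemma \ref{lem:kill} to $\widetilde Y$, with $\Lambda=\bF_pT$. The projectivity assumption holds since $p\nmid|\Gamma|$. The module to be killed is $H_{j-1}(Y;\bF_p)$, and its dual is $H_j(Y;\bF_p)$. The Euler characteristic of $Y$ in $K_0(\bF_pT)$ is zero, so these two modules are isomorphic. By Step 3, the two self-dual characters of $T$ occur in $H_{j-1}(Y;\bF_p)$ with multiplicities of the same parity. For $s$ of that parity, $F_1$ is the sum of a module and its dual, and so carries a hyperbolic form. Hence free surgeries make $Y$ a mod $p$ homology sphere. Lemma \ref{lem:bundle} completes the proof.
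\end{proof}

\section{The obstructions for the Borel subgroup}\label{sect:borel}

We keep the notation \eqref{eq:tau}. Let $N$ be an admissible $\tau$-manifold for $B$, such that $N^C=Y$ is a core with tubular neighbourhood $D(\nu)$. Assume that $\Res_TN$ is equivalent to a homotopy sphere. Our aim is Theorem \ref{thm:borel}, which turns $N$ into a homotopy sphere after a modification along $Y$. Modules over $T$ are regarded as modules over $B$ by inflation.

\begin{lemma}\label{lem:local}
We have $N\sim N'$, where $N'$ is $(r-1)$-connected and $H_r(N')$ is finite, cohomologically trivial, and of order prime to $2p$.
\end{lemma}

\begin{proof}
We may assume that $N$ is $(r-1)$-connected. The lattice $Q=Q(N)$ is projective over $T$ by hypothesis. Remove from $N^+$ a small open $C$-invariant ball about a point of $Y$. The resulting complex has $Q$ as its only reduced homology, and its $C$-fixed set is mod $p$ acyclic. Equivariant Tate cohomology depends only on the fixed set, so $\widehat H^*(C;Q)=0$. Hence $Q$ is projective over $C$, and therefore over $B$. By \cite{swan1} it is locally free.

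We have $\bZ[1/p]B\cong\bZ[1/p]T\times\End(W_\bZ[1/p])$. So the quotient of $(\bZ/2p)B$ by its radical is
$$\Lambda=\bF_2[T/P]\times\End(W_\bZ/2)\times\bF_pT.$$
By Lemma \ref{lem:kill} and Nakayama's lemma, it is enough to find a non-singular even form on $F_1$. Since
$$F_1\oplus(\bar F/F_1)^*\cong \bar Q\cong\Lambda^s\cong F_1\oplus\bar F/F_1,$$
the module $F_1$ is self-dual. A non-trivial self-dual simple $\bF_2[T/P]$-module is a field with non-trivial involution, and carries a non-singular even form. There are four other self-dual simple $\Lambda$-modules, which we consider in turn.

For the trivial module $\bF_2$, choose $s$ so that its multiplicity in $F_1$ is even.

The multiplicity of $W_\bZ/2$ is congruent to $sq+\chi_\zeta(N)$ modulo 2. The trace of the equivalence between $\Res_TN$ and a homotopy sphere has $t$-fixed set $N^t\times I$, and $N^t$ is odd-dimensional. So $\sch(N)=1$ by \eqref{eq:inv}. Since $\sch(Y)=1$, Theorem \ref{thm:semi} gives $\chi_\zeta(N)=0$. This multiplicity is therefore even.

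Finally, consider the two characters $\chi\colon T\to\{\pm1\}$ over $\bF_p$. If $\ep=1$, each carries a non-singular even form. If $\ep=-1$, then $Q\otimes_\chi\bZ$ is a direct summand of rank $s$ in $\bZ^s\oplus\bZ^s$, on which the hyperbolic quadratic form vanishes. The maximal isotropic subspaces form two families, which are disjoint in every characteristic and are distinguished by the parity of the rank of the first projection. So $f\otimes_\chi\bZ$ has ranks of the same parity modulo $2$ and modulo $p$. These ranks are the multiplicities of $\bF_2$ and $\chi$ in $F_1$. Thus $\chi$ has even multiplicity.

It follows that $F_1$ is a sum of modules with non-singular even forms.
\end{proof}

The next lemma is the main algebraic step.

\begin{lemma}\label{lem:algebra}
Every element in the kernel of $\Res\colon\cW(B)\to\cW(T)$ is represented by $\bd\theta$, for an even form $\theta$ on a free $\bZ T$-module.
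\end{lemma}

\begin{proof}
By the splitting of $\bZ[1/p]B$ and Morita equivalence, any linking form over $B$ is a sum
$$K=K_1\oplus (W_\bZ\otimes K_0),$$
where $K_1$ is a linking form over $T$ and $K_0$ is one over the trivial group. We first show that $[W_\bZ\otimes K_0]$ is represented by a form with trivial action.

We have $K_0=\bd\theta_0$ for an even integer matrix $\theta_0$ (see \cite{wallq}). Its determinant is prime to $2p$, so its rank is even. After adding hyperbolic planes, the rank is $2sq-2$ for some $s$. Let $\Delta\in\bZ T$ be the sum of the group elements. For $a\in\bZ$, define even forms $\theta_a$ over $\bZ$ and $\Theta_a$ over $\bZ T$ by
\begin{align*}
\theta_a&=\begin{pmatrix}2q^2&1\\1&2a\end{pmatrix},&
\Theta_a&=\begin{pmatrix}2\Delta&1\\1&2a\Delta\end{pmatrix}&&\text{if }\ep=1,\\
\theta_a&=\begin{pmatrix}0&1+aq\\-1-aq&0\end{pmatrix},&
\Theta_a&=\begin{pmatrix}0&1+a\Delta\\-1-a\Delta&0\end{pmatrix}&&\text{if }\ep=-1.
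\end{align*}
Then $\bd\Theta_a$ is the form $L=\bd\theta_a$ with trivial $T$-action. Indeed, for $\ep=1$ both are cyclic of order $|4aq^2-1|$, with a generator of self-linking $2a/(4aq^2-1)$. For $\ep=-1$ both are the non-singular alternating form on $(\bZ/(1+aq))^2$.

Let $J$ be the standard hyperbolic matrix of rank $2sq$. Since $2q$ is a $p$-adic unit, there is a $p$-adic integer $a$ with $\det(\theta_0\oplus\theta_a)=\det J$. (For $\ep=-1$, use the Pfaffian.) Unimodular forms over the $p$-adic integers are classified by rank and determinant. So $\gamma^{\mathrm t}(\theta_0\oplus\theta_a)\gamma=J$ for a $p$-adic integer matrix $\gamma$ of determinant $\pm1$. Approximate $a$ by an integer and $\gamma$ by an element of $GL_{2sq}(\bZ)$. We obtain an even integer matrix $J'$, as close to $J$ as we wish $p$-adically, with $\bd J'=K_0\oplus L$.

Under Morita equivalence, the $\End(W_\bZ[1/p])$-component of the hyperbolic form on $(\bZ B)^{2s}$ is isomorphic to $J$ over $\bZ[1/p]$. Replace this component by $J'$, and leave the $T$-component unchanged. If $J'$ is close enough to $J$, the resulting even form is defined over $\bZ B$ and is non-singular at $p$. Its boundary is $W_\bZ\otimes(K_0\oplus L)$. On the other hand,
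$$\bd(\Ind_T^B\Theta_a)=\bZ[B/T]\otimes L=L'\oplus (W_\bZ\otimes L),$$
where $L'$ has trivial action. Therefore $[W_\bZ\otimes K_0]=[L']$, and $[K]=[K_1\oplus L']$ in $\cW(B)$.

If $\Res[K]=0$, it follows that $K_1\oplus L'\oplus\bd\theta'\cong\bd\theta''$ for even forms $\theta'$ and $\theta''$ on free $\bZ T$-modules. So $[K]=[\bd\theta'']-[\bd\theta']$ in $\cW(B)$. Since this is a torsion group, $-[\bd\theta']$ is a positive multiple of $[\bd\theta']$.
\end{proof}

We now realize these forms by an equivariant version of the plumbing construction in \cite[Theorem 5.8]{wall}. Consider the $C$-representations $V_0=\bR^{j-1}\oplus bW$ and $V_1=\bR\oplus V_0$. Then $\dim V_1=r+1$, and the tangent representation of $N$ at each point of $Y$ is $\bR\oplus V_0\oplus V_0$.

\begin{lemma}\label{lem:plumb}
Let $\theta$ be an even form on $(\bZ T)^s$, with finite cokernel of order prime to $2p$. Within any neighbourhood of $Y$, one can attach $s$ handles
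$$B\times_C\bigl(D(V_1)\times D(V_1)\bigr)$$
to $N\times I$, extending the $\tau$-structure, with the following result. The new end $N(\theta)$ is admissible and has no new isotropy groups. If $N$ is $(r-1)$-connected with linking form $K$, then $N(\theta)$ is $(r-1)$-connected with linking form $K\oplus\bd\theta$.
\end{lemma}

\begin{proof}
Choose $s$ small $C$-invariant balls centred on $Y$, with disjoint translates. In each, take the standard unknotted embedding of $S(V_1)\times D(V_1)$. The trace of the corresponding surgery on the ball embeds in $V_1\oplus V_1$, so the $\tau$-structure extends over the handle. This property is preserved by equivariant regular homotopies of the attaching map.

Join a fixed point of one attaching sphere to a fixed point of any translate of any attaching sphere by an arc in $Y$. The fixed sets of the spheres have codimension $j\geq2$ in $Y$, and $T$ acts freely on $Y$. So we may assume that the arc is disjoint from its translates and meets the spheres only at its ends. Push a $C$-invariant finger along the arc and through the second sphere, and extend $B$-equivariantly. In the local model $\bR\oplus V_0\oplus V_0$, the sheet $\{x\}\times V_0\times 0$ passes through $0\times 0\times V_0$ in a single point. The space of $C$-linear embeddings $V_0\to V_0\oplus V_0$ is connected, and $V_0^C\neq0$. Hence this position can be arranged, with either intersection sign.

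Such moves realize the generators of the additive group of even forms on $\bZ[B/C]^s$. So we can give the handles the intersection form $\pm\theta$, choosing the sign to match the convention for boundaries. The attaching spheres are null-homotopic. The usual calculation for surgery on a null-homologous framed link shows that the linking form changes by adding $\bd\theta$. The only non-trivial isotropy group in the handles is $C$, and the dimension of its fixed set is unchanged.
\end{proof}

\begin{theorem}\label{thm:borel}
There is an even form $\theta$ over $\bZ T$ such that $N(\theta)$ is equivalent to a homotopy sphere.
\end{theorem}

\begin{proof}
Take $N'$ from Lemma \ref{lem:local}, with linking form $K$. By Proposition \ref{prop:link}, $\Res[K]=0$ in $\cW(T)$. By Lemma \ref{lem:algebra}, $-[K]=[\bd\theta]$ for some $\theta$. Attach the handles in a neighbourhood of $Y$ which is untouched by the surgeries from $N$ to $N'$. Then $N(\theta)\sim N'(\theta)$, and Proposition \ref{prop:link} applies to $N'(\theta)$.
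\end{proof}

\section{The proof of Theorem B}\label{sect:B}

Let $G=PGL_2(p)$, with Borel subgroup $B=C\rtimes T$. Let $T_-=T$ and $T_+$ be maximal tori, cyclic of orders $p-1$ and $p+1$. Their normalizers $D_\pm$ are dihedral of order $2(p\pm1)$, and $N_G(C)=B$. Each non-trivial element of $G$ lies in exactly one conjugate of $C$, $T_-$ or $T_+$ (see \cite[II.8]{huppert}). A non-trivial hyperelementary group has a normal subgroup of prime order. Hence every hyperelementary subgroup of $G$ is conjugate into $B$, $D_-$ or $D_+$.

\subsection{The linear models}
Let $\alpha$ be the Brauer lift of the $3$-dimensional adjoint representation of $G$ over $\bF_p$. It is a virtual character by Green's theorem \cite{green}. We choose $\lambda$ so that $\alpha$ restricts to $R\otimes\bC$ on $B$. Let $\omega$ be the class function equal to $-p$ on elements of order $p$, and zero elsewhere. These elements $g$ form one conjugacy class, with centralizers of order $p$. So $\omega=-\sum_\chi\chi(g)\chi$ is a virtual character too, and it restricts to $(W-W^\flat)\otimes\bC$ on $B$.

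Suppose that we have a core of type $(l,b)$. The complex virtual representation
$$\tau=l\alpha+b\omega$$
of $G$, regarded as real, extends \eqref{eq:tau}. On a $p'$-subgroup $H$ it is an actual unitary representation $V_H$, namely $l$ copies of the lifted adjoint representation. This gives $S(V_H)$ a $\tau$-structure. The structure is canonical up to homotopy, because unitary representations have connected automorphism groups.

In the adjoint representation, all non-trivial elements of a maximal torus fix the same line. The other elements of its normalizer act on that line by $-1$, and distinct tori have distinct lines. Write $V_{D_\pm}=V'_\pm\oplus V''_\pm$, where $V_\pm'$ is the $T_\pm$-fixed subspace. Put
$$A_\pm=G\times_{D_\pm}\bigl(S(V'_\pm)\times D(V''_\pm)\bigr),\qquad A_0=G\times_BD(\nu),\qquad A=A_-\sqcup A_+\sqcup A_0.$$
Then $A$ is a $\tau$-manifold with free boundary. Its singular set has dimension $\max(2l-1,2j-1)\leq r-2$, since Definition \ref{def:core}(i) forces $l\geq2$.

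For a $p'$-subgroup $H$, let $A_H$ be the union of those components of $A$ which meet the singular set of $H$. They correspond to the maximal tori $T'$ with $T'\cap H\neq1$. Lifting preserves the dimensions of fixed spaces of $p'$-groups. Hence the singular set of $S(V_H)$ is the disjoint union of the spheres $S(V_H)^{T'\cap H}$. Choose unitary isomorphisms $V_H\cong V_{N_G(T')}$ over $N_H(T')$, one for each $H$-orbit of such tori. They identify $A_H$ with a tubular neighbourhood of this singular set. The identification is unique up to isotopy, and is compatible with $\tau$-structures, restriction and conjugation.

\begin{proposition}\label{prop:glue}
There is an admissible $\tau$-manifold $N\supset A$ for $G$, free outside $A$, such that $\Res_HN\sim S(V_H)$ for every $p'$-subgroup $H$.
\end{proposition}

\begin{proof}
Consider $[\bd A]\in\Omega_{n-1}(G)$. Its restriction to a $p'$-subgroup $H$ vanishes, because $A\smallsetminus A_H$ is free and $\bd A_H$ bounds the complement of $A_H$ in $S(V_H)$. Its restriction to $C$ has order prime to $p$, by Definition \ref{def:core}(iii) and because $C$ acts freely on $A_\pm$. Thus $[\bd A]=0$. Attaching a free null-bordism to $A$ gives an admissible $N$.

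For $p'$-subgroups $H$, the classes $\beta_H=[S(V_H)-N]\in\Omega_n(H)$ are compatible with restriction and conjugation. Apply the stable element theorem at each prime $\ell\neq p$. It allows us to add a closed free $G$-manifold to $N$, so that every $\beta_H$ becomes $p$-primary. The classes $\beta_H$ are then detected by $\beta_1=-[N]\in\Omega_n(1)$.

By Definition \ref{def:core}(iii), some multiple $aN$ with $p\nmid a$ is bordant, as a $\tau$-manifold for $C$, to a free $C$-manifold $N_0$. The free manifold $G\times_CN_0$ has underlying class $a|G:C|[N]$. Adding a suitable multiple of its $p$-primary part to $N$ makes $\beta_1=0$. Then every $\beta_H$ vanishes.
\end{proof}

\subsection{Completing the surgery}

\begin{theorem}\label{thm:main}
If there is a core of type $(l,b)$, then $G$ acts smoothly on the standard sphere $S^{6l-1}$, and the non-trivial isotropy groups are the conjugates of $C$, $T_-$ and $T_+$.
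\end{theorem}

\begin{proof}
Take $N$ from Proposition \ref{prop:glue}, and let $\theta$ be the form given by Theorem \ref{thm:borel} for $\Res_BN$. Attach the corresponding handles near $Y$, together with all their $G$-translates. Call the new manifold $N'$.

The handles are permuted as copies of $G/C$. A $p'$-subgroup $H$ acts freely on $G/C$, so $\Res_HN'\sim\Res_HN\sim S(V_H)$. The group $B$ acts freely on the complement of $B/C$ in $G/C$, so $\Res_BN'\sim(\Res_BN)(\theta)$. Thus $N'$ is equivalent to a homotopy sphere over each of $B$, $D_-$ and $D_+$. By Corollary \ref{cor:ind}, $N'$ is equivalent over $G$ to a homotopy sphere $M$. It has the stated isotropy. Taking $H=1$, we see that $M$ lies in the Kervaire--Milnor group $bP_{n+1}$ \cite{km}.

Suppose that $r$ is even, and let $H$ have order 2. An $r$-connected trace of $\Res_HM\sim S(V_H)$ defines an element of $L^h_2(\bZ H)$. This group is generated by an element induced from the trivial group \cite[13A.1]{wall}, so its transfer to $L_2(\bZ)$ is zero. Hence the trace has Arf invariant zero, and $M$ is the standard sphere.

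Suppose that $r$ is odd. The form $E_8$ is isometric to the hyperbolic form $J$ of rank 8 over the $\ell$-adic integers, for every $\ell$, by an isometry of determinant 1. Since $SL_8(\bZ)\to SL_8(\bZ/2|G|)$ is onto, $E_8$ has a Gram matrix $J+|G|\phi$, with $\phi$ even. The even form $J+(\sum_{g\in G}g)\phi$ over $\bZ G$ equals $E_8$ on the trivial representation and $J$ on all other irreducible representations. It is therefore unimodular, with underlying signature 8. Realizing it by free surgeries \cite[Theorem 5.8]{wall} changes $M$ by a generator of $bP_{n+1}$. Repeating this, we reach the standard sphere.
\end{proof}

\begin{proof}[The proof of Theorem B]
Combine Proposition \ref{prop:core} with Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[The proof of Corollary C]
Let $G$ act on $S^n$ as in Theorem \ref{thm:main}, and let $A'$ be a tubular neighbourhood of the singular set. It is a disjoint union of pieces induced from $D_-$, $D_+$ and $B$. These groups have complex representations on whose unit spheres $T_-$, $T_+$ and $C$, respectively, act freely: take $V''_\pm$ and $W\otimes\bC$. Suitable multiples have equal dimension, and define a complex $G$-bundle over $A'$.

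Over $\bd A'/G$ this bundle is flat with finite holonomy, so a large multiple of it is trivial. Extend that multiple trivially over the quotient of the complement of $A'$. We obtain a $G$-bundle $\eta$ over $S^n$ such that $G$ acts freely on $S(\eta)$. Since $n$ is odd and the rank is large, $\eta$ is trivial as a vector bundle. So $S(\eta)$ is diffeomorphic to a product of two standard spheres.
\end{proof}

\section{The proof of Theorem A}\label{sect:A}

It remains to establish the necessary conditions. We use the Borel formula \cite[III.5]{tomdieck}: if $C_2\times C_2$ acts without a global fixed point on a mod 2 homology $n$-sphere $M$, then $n+1$ is the sum of $\dim M^g+1$ over the three involutions $g$.

\begin{lemma}\label{lem:S4}
Let $S_4$ act on a homotopy $n$-sphere $M$ with rank 1 isotropy. Then $n=3k-1$ for some $k\geq1$, every involution has a fixed set of dimension $k-1$, and $M^u=M^{u^2}$ for every $4$-cycle $u$.
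\end{lemma}

\begin{proof}
For the first two assertions, apply the Borel formula to the normal four-group and then to $\la(12),(34)\ra$. Next apply it to the action of $D_8/\la u^2\ra$ on $M^{u^2}$, where $D_8$ is the Sylow subgroup containing $u$. The two four-groups in $D_8$ have no fixed points, so $\dim M^u=k-1$. A mod 2 homology sphere has no proper submanifold which is a mod 2 homology sphere of the same dimension.
\end{proof}

\begin{proof}[The proof of Theorem A]
Since $S_5\cong PGL_2(5)$, the existence statement follows from Proposition \ref{prop:five} and Theorem \ref{thm:main}.

Conversely, let $S_5$ act on a homotopy $n$-sphere $M$ with rank 1 isotropy. Write $B=C\rtimes T$ with $T=\la u\ra$ and $t=u^2$. By Lemma \ref{lem:S4}, $n=3k-1$ and $M^t=M^u$. The group $C$ acts non-trivially, since otherwise $A_5$ would act trivially. Put $Y=M^C$.

If $t$ fixed a point of $Y$, then $B$ would fix it, and the tangent representation would contain $W$. But $W^t\neq W^u$, which contradicts $M^t=M^u$. So $T$ acts freely on $Y$. By Smith theory, $Y$ is empty or a mod 5 homology sphere. Its Euler characteristic is divisible by 4, and hence is zero. As $\chi(M)\equiv\chi(Y)\pmod5$, we find that $n=2r+1$ is odd and $k$ is even.

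\emph{Fixed points.} We have $\dim M^t=k-1<r$, so Theorem \ref{thm:semi} gives $\sch(Y)=1$. In particular $Y\neq\emptyset$. The symmetric group on $\{3,4,5\}$ acts on the odd-dimensional mod 2 homology sphere $M^{(12)}$, and its involutions act freely. By Theorem \ref{thm:semi} again, $(345)$ has a fixed point there. Thus all elements of orders 4, 5 and 6 have fixed points, and these generate the maximal cyclic subgroups.

\emph{The dimension.} We know that $n\equiv5\pmod6$, and must exclude $n\equiv 5\pmod8$. Let $\nu$ be the normal bundle of $Y$. Since $Y$ is connected and $T$-invariant, the fibres of $\nu$ are isomorphic to $cW$ over $C$, for some $c$. The element $u$ preserves the orientation of $M$, as $M^u$ has even codimension. It preserves the orientation of $Y$ by the Lefschetz theorem. It acts on the orientation of $\nu$ by $(-1)^c$, so $c$ is even and $\dim Y\equiv n\pmod 8$.

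Suppose that $\dim Y=8a+5$. Let $X=Y/T$ and $X'=Y/\la t\ra$. The double cover $\pi\colon X'\to X$ is classified by a class $x\in H^1(X;\bF_2)$ with $x^2=0$. The complement in $M$ of one $T$-fixed point is contractible, and contains $Y$ and another fixed point. Passing to its Borel construction shows that $TX\oplus\nu/T$ is stably the flat bundle $k\lambda$.

The bundle $\nu$ has two $C$-isotypic summands, exchanged by $u$. Each has complex rank $c$, and $t$ acts on it antilinearly. So each descends to an orientable bundle over $X'$. Also, $k\lambda$ pulls back to $2k$ copies of a real line bundle, and $k$ is even. It follows that $\pi^*TX$ is stably $\eta+u^*\eta$, for an orientable virtual bundle $\eta$. The odd Wu classes of $\eta$ vanish. Therefore the Wu class $v=v_{4a+2}(X)$ satisfies
$$\pi^*v=\sum_i v_i(\eta)\cdot u^*v_{4a+2-i}(\eta)=y+u^*y=\pi^*\pi_!y$$
for some class $y$. By the Gysin sequence, $v+\pi_!y$ is a multiple of $x$. Hence $xv=0$.

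The Gysin sequence also shows that $\sch(X')$ is the rank, modulo 2, of the form $(z,z')\mapsto xzz'[X]$ on $H^{4a+2}(X;\bF_2)$. This form is alternating, because
$$xz^2=Sq^{4a+2}(xz)=vxz=0.$$
So $\sch(X')=0$. But $X'$ is an oriented rational homology sphere, so $\sch(X';\bQ)=1$. By \cite{lmp}, the difference of these semicharacteristics is $w_2w_{8a+3}[X']$, which vanishes for a double cover. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem:dims}
Most of the other dimensions permitted by Theorem A also occur. Proposition \ref{prop:core}, with $j=5$ and $b=4,7,10,\dots$, gives every $n\equiv17\pmod{24}$ with $n\geq41$.

For $n\equiv23\pmod{96}$, take $l=4+16m$, $b=2+12m$, $h=0$ and $Y=S(4\lambda)$. Then $\xi-4\lambda$ is stably $8m\lambda-(4+24m)\sgn$. The bundles $8\lambda$ and $4\sgn$ are spin, with $p_1/2=0$ in $H^4(C_4;\bZ)$, so they are stably trivial over $Y/T$. Thus $Y$ is a $\xi$-manifold. The $J$-homomorphism is onto $\pi_7^s$, so we can remove the $5$-primary part of its bordism class by changing the structure on the top cell of $Y/T$. Lemma \ref{lem:bundle} and Theorem \ref{thm:main} then apply.
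\end{remark}

Finally, we record that the existence theorem of \cite{hy2} has no smooth analogue in general. Hambleton and Yal\c c\i n \cite{hy1} used the Borel--Smith conditions to rule out homotopy representations of $PSU_3(p)$ with rank 1 prime power isotropy. Their idea applies to smooth actions without the prime power assumption.

\begin{proposition}\label{prop:no}
Let $p\geq5$ be a prime. Let $G$ be either $PSU_3(p)$, or $(C_p\times C_p)\rtimes S_4$ with $S_4$ acting through the sign character. Then $G$ has no smooth action on a homotopy sphere with rank 1 isotropy.
\end{proposition}

\begin{proof}
Suppose that $M$ is such a sphere. Both groups contain $S_4$; for $PSU_3(p)$, use the signed permutation matrices of determinant 1. By Lemma \ref{lem:S4}, the normal closure of a $4$-cycle $u$ in $C_G(u^2)$ fixes the non-empty set $M^{u^2}$. In the second case this closure contains $C_p\times C_p$, a contradiction. In the first case it contains $SU_2(p)\cong SL_2(p)$, and hence the centre $Z$ of a Sylow $p$-subgroup $S$. The group $S$ has order $p^3$ and exponent $p$. The quotient $S/Z\cong C_p\times C_p$ cannot act freely on the mod $p$ homology sphere $M^Z$, so again a rank 2 subgroup has a fixed point.
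\end{proof}

The groups in the second family have rank 2 and abelian Sylow subgroups at all odd primes. By \cite{hy2}, they do act with rank 1 isotropy on finite complexes homotopy equivalent to spheres.

\end{document}
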